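\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\DD}{{\mathbb{D}}}
\newcommand{\TT}{{\partial\DD}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\GG}{{\mathcal{G}}}
\newcommand{\QQ}{{\mathcal{Q}}}
\newcommand{\la}{\lambda}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Infinitesimal Lempert property]{Infinitesimal Lempert property, complex geodesics and circular representation of taut surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the Carath\'eodory--Reiffen and Kobayashi--Royden metrics of a taut complex surface agree at one point, then the surface is swept out by a continuous family of complex geodesics that meet only at this point. Hence, in dimension two, equality of the two metrics implies equality of the Carath\'eodory distance and the Lempert function. It also follows that every bounded convex domain in $\CC^2$ has a circular representation.
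\end{abstract}

\maketitle

\section{Motivation: tangent vectors vs. pairs of points}

Two questions lie behind this paper. The first concerns the two forms of the Lempert Theorem. The global form says that any two points of a manifold lie on a complex geodesic, that is, on an analytic disc with a holomorphic left inverse. The infinitesimal form says that a complex geodesic is tangent to any given vector. For taut manifolds the first form is the equality of the Carath\'eodory distance and the Lempert function, and the second is the equality of the Carath\'eodory--Reiffen and Kobayashi--Royden metrics. Both hold in bounded convex domains (see \cite{Lem1981}, \cite{Lem1982}), and a normal family argument shows that the global form implies the infinitesimal one. Is the converse true? We know of no answer in the literature, even for domains in $\CC^2$. Integrating the metrics does not settle the matter: it gives information on chains of discs, whereas we are asking for a single disc.

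The second question concerns the circular representation. Lempert showed in \cite{Lem1981} that in a smooth strongly convex domain the geodesics through a fixed point fit together to give a homeomorphism of the indicatrix onto the domain (see \cite{Pat2026} for recent work on such representations). This construction uses the uniqueness of geodesics, which fails in general convex domains. Can the geodesics always be chosen so as to give a homeomorphism?

The ball and the bidisc show where the difficulty lies. In the ball there is one geodesic through the origin in each direction, so there is nothing to choose. In the bidisc every disc $\la\mapsto(\la,\la h(\la))$, where $h:\DD\to\DD$ is holomorphic and $h(0)=a$, is a geodesic tangent to $(1,a)$. The choice $h\equiv a$ gives a homeomorphism. But one may just as well take
\begin{equation}\label{eq:bad}
h_a(\la):=\frac{a+\omega\la}{1+\bar a\omega\la},\quad\text{where } a=|a|\omega,\ |\omega|=1.
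\end{equation}
Since $|h_a(1/2)|\geq 1/2$, none of these geodesics comes near the point $(1/2,0)$. The infinitesimal form of the Lempert Theorem supplies some geodesic in each direction, and it may supply such a family. The missing geodesics have to be constructed, and in an abstract manifold we cannot take convex combinations of discs.

We answer both questions affirmatively in dimension two. It is enough to assume that the metrics agree \emph{at a single point}, and no smoothness or convexity is required (see Theorem~\ref{theorem:main}). The idea is that all geodesics tangent to a flat face of the indicatrix share a left inverse. Those tangent to the boundary of the face are unique and pairwise disjoint away from the base point, so they form a holomorphic motion of a Jordan curve in the fibres of this left inverse. We show that the curve bounds a disc in every fibre, and we fill these discs with new geodesics by means of S\l odkowski's theorem (see Theorem~\ref{theorem:faces}).

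The closest earlier results that we know of make an additional assumption on the metric or on a comparison domain. Stanton used the equality of the metrics at one point, together with further hypotheses, to characterize the polydisc and the ball (see \cite{Sta1980}, \cite{Sta1983}). Holomorphic mappings that are isometric at one point were shown to be biholomorphic by Vigu\'e when the source is convex, by Graham when the target is strictly convex, and by Belkhchicha when the target is the ball of a norm and the point is sent to its centre (see \cite{Vig1984}, \cite{Gra1989}, \cite{Bel1994}, and also \cite{Vig2001}). For surfaces we obtain a theorem of this kind with an arbitrary target (Corollary~\ref{cor:isometry}). Our method does not settle either question in dimension greater than two (see Remark~\ref{rem:higher}).

\section{Definitions, notations and known results}

Manifolds are assumed to be connected, and \emph{a surface} is a complex manifold of dimension two. We write $\DD$ for the unit disc, $p$ for the Poincar\'e distance, normalized by $\tanh p(0,\la)=|\la|$, and $\OO(M,N)$ for the set of holomorphic mappings from $M$ to $N$. For $z,w\in M$ and $v\in T_zM$ put
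\begin{align*}
c_M(z,w)&:=\sup\{p(F(z),F(w)):F\in\OO(M,\DD)\},\\
\tilde k_M(z,w)&:=\inf\{p(0,\la):f\in\OO(\DD,M),\ f(0)=z,\ f(\la)=w\},\\
\gamma_M(z;v)&:=\sup\{|d_zF(v)|:F\in\OO(M,\DD),\ F(z)=0\},\\
\kappa_M(z;v)&:=\inf\{|\alpha|:f\in\OO(\DD,M),\ f(0)=z,\ \alpha f'(0)=v\}.
\end{align*}
These are \emph{the Carath\'eodory pseudodistance}, \emph{the Lempert function}, \emph{the Carath\'eodory--Reiffen pseudometric} and \emph{the Kobayashi--Royden pseudometric}. The function $c_M$ is continuous, $c_M\leq\tilde k_M$ and $\gamma_M\leq\kappa_M$. A mapping $f\in\OO(\DD,M)$ is \emph{a complex geodesic} if it has \emph{a left inverse}, i.e. a function $F\in\OO(M,\DD)$ with $F\circ f=\id_\DD$. In this case
\begin{equation}\label{eq:distance}
c_M(f(0),f(\la))=\tilde k_M(f(0),f(\la))=p(0,\la),\quad\la\in\DD.
\end{equation}

The manifold $M$ is \emph{taut} if every sequence in $\OO(\DD,M)$ has a subsequence that either converges locally uniformly in $\OO(\DD,M)$ or diverges compactly. Then every holomorphic mapping $\CC\to M$ is constant, $\kappa_M(z;v)>0$ for $v\neq0$, and the two infima above are attained whenever they are finite. A general reference for this material is \cite{Jar-Pfl2013}.

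We shall need some facts on quasiconformal mappings. The Beltrami coefficient of $h$ is denoted by $\mu(h)$. \emph{A holomorphic motion} of a set $E\subset\CC$ over a disc $\Delta$ with centre $t_0$ is a family of injections $m^t:E\to\CC$, $t\in\Delta$, such that $m^{t_0}=\id_E$ and $t\mapsto m^t(a)$ is holomorphic for every $a\in E$.

\begin{theorem}\label{theorem:qc}
{\rm (a) (see \cite{Slo1991}, \cite{Man-Sad-Sul1983}, \cite{Ber-Roy1986})} Every holomorphic motion of a subset of $\CC$ over $\Delta$ extends to a holomorphic motion $(m^t)$ of $\CC$ over $\Delta$. Each $m^t$ is then a quasiconformal homeomorphism of $\CC$, and $t\mapsto\mu(m^t)\in L^\infty(\CC)$ is holomorphic.

{\rm (b) (see \cite{Ahl-Ber1960})} Every element of the open unit ball of $L^\infty(\CC)$ is the Beltrami coefficient of exactly one quasiconformal homeomorphism of $\CC$ fixing two given points. If $W^t$, $t\in\Delta$, are quasiconformal homeomorphisms of $\CC$ such that $\mu(W^t)$ and the values of $W^t$ at two given points depend holomorphically on $t$, then $t\mapsto W^t(a)$ is holomorphic for every $a\in\CC$.

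{\rm (c) (see \cite{Ric1969}, \cite[Lemma 2]{Dou-Hub1985})} Let $U\subset\CC$ be a bounded open set. A homeomorphism of $\CC$ that is quasiconformal on $U$ and equals the identity off $U$ is quasiconformal.
\end{theorem}

By the chain rule, if $\mu(m^t)$ is holomorphic in $t$ and $h$ is a fixed quasiconformal mapping, then $\mu(m^t\circ h)$ is holomorphic in $t$.

Three further results will be used. A locally closed Stein submanifold of a complex manifold has a Stein neighborhood (see \cite{Siu1976}). A null-homotopic Jordan curve in a Riemann surface bounds \emph{a Jordan region}, by which we mean a subset homeomorphic to $\overline\DD$ (see \cite[Theorem 1.7]{Eps1966}). Finally, the Hurwitz theorem holds for mappings between spaces of equal dimension: a locally uniform limit of zero-free holomorphic mappings from a domain in $\CC^2$ to $\CC^2$ has no isolated zeros.

The paper is organized as follows. In Section~\ref{section:extreme} we deal with the directions in which geodesics are unique (Proposition~\ref{prop:extreme}). The remaining directions are treated in Section~\ref{section:flat}, which contains the main construction (Theorem~\ref{theorem:faces}). In Section~\ref{section:representation} we put the two families together (Theorem~\ref{theorem:main}), and in Section~\ref{section:applications} we draw the consequences.

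\section{Uniqueness of geodesics in extreme directions}\label{section:extreme}

In this section and the next one $M$ is a taut surface and $z\in M$ is a point such that
\begin{equation}\label{eq:assumption}
\gamma_M(z;v)=\kappa_M(z;v)=:\|v\|,\quad v\in T_zM.
\end{equation}
Since $\gamma_M(z;\cdot)$ is a seminorm and $\kappa_M(z;\cdot)$ is positive, $\|\cdot\|$ is a norm. Its open unit ball $I$ is \emph{the indicatrix} at $z$. Put
$$\FF:=\{F\in\OO(M,\DD):F(z)=0\},\quad \GG:=\{f\in\OO(\DD,M):f(0)=z,\ f'(0)\in\partial I\}.$$
By tautness $\GG$ is compact and every $v\in\partial I$ equals $f'(0)$ for some $f\in\GG$. The set $\{d_zF:F\in\FF\}$ is compact, convex and balanced, so by \eqref{eq:assumption} and the Hahn--Banach theorem it is the closed unit ball of the dual norm. The Schwarz lemma gives, for $F\in\FF$ and $f\in\GG$,
\begin{equation}\label{eq:schwarz}
F\circ f=\id_\DD\quad\text{if and only if}\quad d_zF(f'(0))=1.
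\end{equation}
In particular, all elements of $\GG$ are complex geodesics.

We call $v\in\partial I$ \emph{flat} if there is an $A\neq0$ such that $\|v+\zeta A\|\leq1$ for all $\zeta\in\overline\DD$. Otherwise we call $v$ \emph{extreme}. Thus extreme vectors are the complex extreme points of $\overline I$.

\begin{prop}\label{prop:extreme}
Let $f,g\in\GG$ be different. If $f'(0)=g'(0)$, or if $f(t)=g(t)$ for some $t\in\DD\setminus\{0\}$, then the vector $f'(0)$ is flat.
\end{prop}

\begin{rem}
The link between complex extreme points and the uniqueness of geodesics goes back to Vesentini \cite{Ves1981} (see also \cite{Din-Tim1992}). For a closely related statement on strictly convex indicatrices see \cite{Nik-Zwo2026}. The argument below is of the same classical type.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:extreme}]
Put $v:=f'(0)$, and put $t:=0$ in the first case. By the Schwarz--Pick lemma there is a $C>0$, depending only on $t$, such that
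$$|P(\la)-P(s)|\leq C(1-|P(s)|),\quad \la,s\in\{t\}\cup\tfrac12\overline\DD,$$
for every holomorphic $P:\DD\to\overline\DD$. In particular, $1-|P(t)|\leq(1+C)(1-|P(0)|)$.

Take $F\in\FF$ and apply this to $P(\la):=F(f(\la))/\la$ and $Q(\la):=F(g(\la))/\la$. As $P(t)=Q(t)$ and $P(0)=d_zF(v)$, we get
$$|P(\la)-Q(\la)|\leq 2C(1+C)(1-|d_zF(v)|),\quad|\la|\leq\tfrac12.$$
In a chart at $z$ write $f(\la)-g(\la)=B\la^m+O(\la^{m+1})$, where $B\neq0$ and $m\geq1$. The coefficient of $\la^{m-1}$ in $P-Q$ is $d_zF(B)$. Hence, by the Cauchy inequality, the vector $A:=B/(2^mC(1+C))$ satisfies
$$|d_zF(v)|+|d_zF(A)|\leq1.$$
Since $A$ does not depend on $F$, the vector $v$ is flat.
\end{proof}

For an extreme vector $v$ we may therefore denote by $f_v$ the only element of $\GG$ with $f_v'(0)=v$. The compactness of $\GG$ gives the following continuity property:
\begin{equation}\label{eq:continuity}
\text{if $g_j\in\GG$, $g_j'(0)\to v$ and $v$ is extreme, then $g_j\to f_v$.}
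\end{equation}

Let us describe the flat vectors. For a linear functional $\xi$ of norm one put
$$L_\xi:=\{v\in T_zM:\xi(v)=1\},\qquad K_\xi:=L_\xi\cap\overline I\subset\partial I.$$
Then $L_\xi$ is a complex affine line, and \emph{the face} $K_\xi$ is a compact convex subset of it. The interior and the boundary of $K_\xi$ will be taken in $L_\xi$. Every $v\in\partial I$ lies in some face. If $v\in K_\xi$ is flat and $A$ is as in the definition, then $|1+\zeta\xi(A)|\leq1$ for $\zeta\in\overline\DD$, so $A$ spans the kernel of $\xi$. This proves the next statement.

\begin{lemma}\label{lemma:faces}
The points of $\Int K_\xi$ are flat and the points of $\partial K_\xi$ are extreme. A flat vector lies in exactly one face.
\end{lemma}

\section{Construction of geodesics in flat directions}\label{section:flat}

We now extend the family $(f_v)$ from the boundary of a face to its interior. The geodesics that are tangent to interior points by virtue of \eqref{eq:assumption} play no role in the construction.

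\begin{theorem}\label{theorem:faces}
Let $K=K_\xi$ be a face with non-empty interior. Then there is a continuous mapping $K\owns v\mapsto f_v\in\GG$ such that $f_v'(0)=v$ and
$$f_u(t)\neq f_v(t)\quad\text{for all $u,v\in K$, $u\neq v$, and $t\in\DD\setminus\{0\}$.}$$
\end{theorem}

\begin{proof}
Fix $F\in\FF$ with $d_zF=\xi$. By \eqref{eq:schwarz} it is a common left inverse of the geodesics $f_v$, $v\in\partial K$.

To separate these geodesics at $z$ we blow this point up. Let $N$ be the blow-up of $M$ at $z$ with the strict transform of $F^{-1}(0)$ removed, and let $\beta:N\to M$ be the projection. If $(F,G)$ are coordinates centred at $z$, then $N$ is the union of $M\setminus F^{-1}(0)$ and of a chart with coordinates $(\la,w)=(F,G/F)$. We identify the line $\{\la=0\}$ with $L_\xi$, and hence $L_\xi$ with $\CC$, by $w=d_zG(v)$. Put $\pi:=F\circ\beta:N\to\DD$. The formula $f=\beta\circ\sigma$ gives a one-to-one correspondence between holomorphic sections $\sigma:\DD\to N$ of $\pi$ and discs $f\in\OO(\DD,M)$ with $f(0)=z$ and $F\circ f=\id_\DD$. Under this correspondence $\sigma(0)=f'(0)$.

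Let $N^\circ$ be the open subset of $N$ on which $d\pi\neq0$, and put $N_t:=N^\circ\cap\pi^{-1}(t)$. This is a Riemann surface, possibly disconnected, and $N_0=L_\xi$. Every section takes its values in $N^\circ$. For $v\in\partial K$ let $\sigma_v$ be the section corresponding to $f_v$. By Lemma~\ref{lemma:faces} and Proposition~\ref{prop:extreme} these sections are pairwise disjoint, and by \eqref{eq:continuity} the mapping $(t,v)\mapsto\sigma_v(t)$ is continuous. Therefore
$$C_t:=\{\sigma_v(t):v\in\partial K\}$$
is a Jordan curve in $N_t$ for each $t\in\DD$. The following lemma will be proved after the theorem.

\begin{lemma}\label{lemma:discs}
For every $t\in\DD$ the curve $C_t$ bounds exactly one Jordan region $K_t\subset N_t$. Moreover, for every $t_0\in\DD$ there are a disc $\Delta\subset\DD$ centred at $t_0$ and a biholomorphism $\iota$ of $\Delta\times\DD$ onto an open subset of $N^\circ$ such that $\pi(\iota(t,a))=t$ and $K_t\subset\iota(\{t\}\times\DD)$ for $t\in\Delta$.
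\end{lemma}

We have $K_0=K$. Our aim is to find homeomorphisms $\Psi^t:K\to K_t$ that depend holomorphically on $t\in\DD$ and satisfy $\Psi^0=\id_K$. The surface $N$ need not embed in $\DD\times\CC$, so Theorem~\ref{theorem:qc}(a) cannot be applied to the curves $C_t$ over the whole of $\DD$. We first transfer them to the plane. What follows is modelled on the lifting of analytic discs in Teichm\"uller spaces due to Earle, Kra and Krushkal' \cite{Ear-Kra-Kru1994}.

\emph{Step 1. Local motions.} Let $\QQ_t$ be the set of homeomorphisms $h:K\to K_t$ that are quasiconformal on $\Int K$ and satisfy $h(v)=\sigma_v(t)$ for $v\in\partial K$.

Fix $t_0$ and use the chart $\iota$ to view $K_t$, $t\in\Delta$, as subsets of $\CC$. The mappings $\sigma_v(t_0)\mapsto\sigma_v(t)$ form a holomorphic motion of $C_{t_0}$ over $\Delta$. Extend it to a holomorphic motion $(m^t)$ of $\CC$. The homeomorphism $m^t$ sends $C_{t_0}$ onto $C_t$, hence $K_{t_0}$ onto $K_t$. Thus $h\mapsto m^t\circ h$ is a bijection from $\QQ_{t_0}$ onto $\QQ_t$. Since $\id_K\in\QQ_0$ and $\DD$ is connected, $\QQ_t\neq\emptyset$ for all $t\in\DD$.

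\emph{Step 2. A global motion of the plane.} Fix two points of $\partial K$. For $h\in\QQ_t$ let $w_h$ be the quasiconformal homeomorphism of $\CC$ that fixes these points and whose Beltrami coefficient is $\mu(h)$ on $\Int K$ and $0$ on $E:=\CC\setminus\Int K$. The homeomorphism
$$\theta_t:=h\circ w_h^{-1}:w_h(K)\to K_t$$
is conformal in the interior.

Let $\tilde h$ be another element of $\QQ_t$. Extend $\chi:=h^{-1}\circ\tilde h$ by the identity to $\CC$. By Theorem~\ref{theorem:qc}(c) the extension is quasiconformal. The mapping $w_h\circ\chi$ equals $\theta_t^{-1}\circ\tilde h$ on $K$ and is conformal off $K$. As the convex curve $\partial K$ has measure zero, it follows that $w_h\circ\chi=w_{\tilde h}$. Consequently $\theta_t$ and the restriction $w_h|_E$ depend only on $t$, and not on the choice of $h\in\QQ_t$.

For $t$ near $t_0$ we may take $h=m^t\circ h_0$ with a fixed $h_0\in\QQ_{t_0}$. Then $\mu(h)$ is holomorphic in $t$, and Theorem~\ref{theorem:qc}(b) shows that the same is true of $w_h(a)$, $a\in E$. For $t=0$ we may take $h=\id_K$. So the mappings $w_h|_E$ form a holomorphic motion of $E$ over $\DD$. Extend it to a holomorphic motion $(w^t)$ of $\CC$ over $\DD$. Since $w^t$ and $w_h$ are homeomorphisms of $\CC$ that agree on $E$, we have $w^t(K)=w_h(K)$, and we may define
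$$\Psi^t:=\theta_t\circ w^t|_K.$$
Then $\Psi^t\in\QQ_t$ and $\Psi^0=\id_K$. Moreover, $\mu(\Psi^t)=\mu(w^t)|_K$ is holomorphic in $t\in\DD$.

\emph{Step 3. Holomorphic dependence on $t$.} Return to the chart at $t_0$ and the motion $(m^t)$ of Step 1. For $t\in\Delta$ put
$$W^t:=\begin{cases}\Psi^t\circ(\Psi^{t_0})^{-1}&\text{on }K_{t_0},\\ m^t&\text{on }\CC\setminus\Int K_{t_0}.\end{cases}$$
The two formulas agree on $C_{t_0}$, so $W^t$ is a homeomorphism of $\CC$. It is quasiconformal by Theorem~\ref{theorem:qc}(c) applied to $(m^t)^{-1}\circ W^t$. Two Sobolev mappings have the same derivatives almost everywhere on the set where they coincide. Hence $\mu(W^t)=\mu(m^t)$ almost everywhere off $\Int K_{t_0}$, while on $\Int K_{t_0}$ we have $\mu(W^t)=\mu(\Psi^t\circ(\Psi^{t_0})^{-1})$. Both expressions are holomorphic in $t$, and so are the values of $W^t$ on $C_{t_0}$. By Theorem~\ref{theorem:qc}(b) the function
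$$t\mapsto W^t(\Psi^{t_0}(v))=\Psi^t(v)$$
is holomorphic on $\Delta$ for every $v\in K$.

Thus $t\mapsto\Psi^t(v)$ is a holomorphic section of $\pi$ over $\DD$ with value $v$ at $0$. Put $f_v(t):=\beta(\Psi^t(v))$. Then $f_v\in\GG$ and $f_v'(0)=v$. For $t\neq0$ the mapping $v\mapsto f_v(t)$ is continuous and injective. Since $\GG$ is compact, $v\mapsto f_v$ is continuous as a mapping into $\GG$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:discs}]
We begin with a remark on product neighborhoods. Let $A\subset N_{t_0}$ be a non-compact domain and let $A'\subset\subset A$ be open. Then $A$ is Stein, so it has a Stein neighborhood in $N^\circ$. On this neighborhood Cartan's Theorem B gives a holomorphic vector field $V$ with $d\pi(V)=1$. Its flow defines, for a small disc $\Delta$ centred at $t_0$, a biholomorphism $\iota$ of $\Delta\times A'$ onto an open subset of $N^\circ$ such that
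\begin{equation}\label{eq:product}
\pi(\iota(t,a))=t,\qquad \iota(t_0,a)=a.
\end{equation}

Call $t\in\DD$ \emph{good} if $C_t$ bounds a Jordan region $K_t\subset N_t$. The interior of such a region is a component of $N_t\setminus C_t$. Two different regions would therefore form a component of $N_t$ homeomorphic to a sphere. This is impossible, because $N_0=\CC$ and $N_t$ lies in the taut manifold $M$ for $t\neq0$. So $K_t$ is unique.

Let $t_0$ be good. By the Schoenflies theorem there are open topological discs $A'\subset\subset A$ in $N_{t_0}$ with $K_{t_0}\subset A'$, and $A'$ is conformally equivalent to $\DD$. Take $\iota$ as in \eqref{eq:product}. For $t$ near $t_0$ the curve $C_t$ lies in $\iota(\{t\}\times A')$, so it bounds a Jordan region there. Thus the set of good points is open, and the second assertion of the lemma holds at every good point. Since $0$ is good, it remains to prove that a limit $t_0\neq0$ of good points $t_j\neq0$ is good. From now on we work in $M\setminus F^{-1}(0)$, where $\pi=F$.

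Choose annular neighborhoods $A'\subset\subset A$ of $C_{t_0}$ in $N_{t_0}$, and identify $A'$ topologically with $\TT\times(-3,3)$ so that $C_{t_0}=\TT\times\{0\}$. Take $\iota$ as in \eqref{eq:product}. For large $j$ we have $C_{t_j}=\iota(\{t_j\}\times C_j')$, where $C_j'$ is an essential Jordan curve in $\TT\times(-1,1)$. The set $A'\setminus C_j'$ has two components, which contain the annuli $\TT\times(1,2)$ and $\TT\times(-2,-1)$, respectively. The image of one of these components under $\iota(t_j,\cdot)$ lies in $\Int K_{t_j}$. Passing to a subsequence, we find one of the two annuli, say $B$, such that
$$\iota(\{t_j\}\times B)\subset\Int K_{t_j}\quad\text{for all }j.$$

Fix $b\in B$. The domain $\Int K_{t_j}$ is simply connected and lies in a taut manifold, so there is a biholomorphism $g_j:\DD\to\Int K_{t_j}$ with $g_j(0)=\iota(t_j,b)$. By tautness we may assume that $g_j\to g\in\OO(\DD,M)$. By Montel's theorem we may also assume that the mappings $g_j^{-1}\circ\iota(t_j,\cdot):B\to\DD$, which vanish at $b$, converge to some $s\in\OO(B,\DD)$. Then
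$$F\circ g\equiv t_0,\qquad g\circ s=\id_B.$$
We claim that the set
$$Z:=\{\zeta\in\DD:d_{g(\zeta)}F=0\}$$
is empty. This will finish the proof. Indeed, the inclusion $B\subset N_{t_0}$ will then factor through $g:\DD\to N_{t_0}$, so $C_{t_0}$ will be null-homotopic in $N_{t_0}$ and will bound a Jordan region.

Since $Z$ is analytic and misses $s(B)$, it is discrete. First we show that
\begin{equation}\label{eq:injective}
g(\zeta)\neq g(\eta)\quad\text{for }\zeta\in\DD\setminus Z,\ \eta\in\DD\setminus\{\zeta\}.
\end{equation}
Suppose that $g(\zeta)=g(\eta)$, and take coordinates $(F,H)$ near this point, with $H$ vanishing there. Since $g$ is non-constant and $F\circ g$ is constant, $H\circ g$ has isolated zeros at $\zeta$ and at $\eta$. So for large $j$ the function $H\circ g_j$ has a zero near $\zeta$ and another one near $\eta$. As $F\circ g_j\equiv t_j$, this contradicts the injectivity of $g_j$.

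Now fix $\zeta_0\in\DD$ and coordinates $(x_1,x_2)$ near $g(\zeta_0)$. For large $j$ the divided differences
$$Q_j(\zeta,\eta):=\frac{g_j(\zeta)-g_j(\eta)}{\zeta-\eta},\qquad Q_j(\zeta,\zeta):=g_j'(\zeta),$$
are zero-free holomorphic mappings into $\CC^2$ on a fixed bidisc centred at $(\zeta_0,\zeta_0)$. They converge to the divided difference $Q$ of $g$. By \eqref{eq:injective} the zeros of $Q$ off the diagonal lie in $Z\times Z$, and its zeros on the diagonal come from the zeros of $g'$. So all zeros of $Q$ are isolated, and by the Hurwitz theorem there are none. In particular, $g'(\zeta_0)\neq0$.

Finally, put $Y:=(-\partial F/\partial x_2,\partial F/\partial x_1)$. Near $\zeta_0$ both $Y\circ g_j$ and $g_j'$ span the kernel of $dF$ along $g_j$, so $Y\circ g_j=h_jg_j'$ with zero-free holomorphic functions $h_j$. As $g'(\zeta_0)\neq0$, the functions $h_j$ converge near $\zeta_0$ to a function $h$ with $Y\circ g=hg'$. Since $Z$ is discrete, $h\not\equiv0$, and the Hurwitz theorem gives $h(\zeta_0)\neq0$. Hence $\zeta_0\notin Z$, which proves the claim.
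\end{proof}

\section{Circular representation of taut surfaces}\label{section:representation}

We are ready for the main result of the paper.

\begin{theorem}\label{theorem:main}
Let $M$ be a taut complex surface, let $z\in M$ and put $I:=\{v\in T_zM:\kappa_M(z;v)<1\}$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\gamma_M(z;v)=\kappa_M(z;v)$ for all $v\in T_zM$;
\item[(ii)] $c_M(z,w)=\tilde k_M(z,w)$ for all $w\in M$;
\item[(iii)] there is a homeomorphism $\Phi:I\to M$ such that for every $v\in\partial I$ the mapping $\DD\owns\la\mapsto\Phi(\la v)$ is a complex geodesic with value $z$ and derivative $v$ at $0$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) follows from \eqref{eq:distance}.

The implication (ii)$\Rightarrow$(i) is standard. Given $v\neq0$, put $w_j:=z+v/j$ in a chart at $z$. By tautness and (ii) there are geodesics $f_j$ with left inverses $F_j$ such that $f_j(0)=z$ and $f_j(t_j)=w_j$, where $t_j=\tanh c_M(z,w_j)\to0$. A subsequence of $(f_j,F_j)$ converges to a pair $(f,F)$ with $F\circ f=\id_\DD$. Then $f'(0)$ is a positive multiple of $v$, and both metrics equal $1$ on $f'(0)$.

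Assume now (i), and use the notation of Section~\ref{section:extreme}. We first define $f_v$ for all $v\in\partial I$. For extreme vectors this has already been done. Note that $\omega K_\xi=K_{\bar\omega\xi}$ for $\omega\in\TT$. From each class $\{\omega K_\xi:\omega\in\TT\}$ of faces with non-empty interior choose one face $K=K_\xi$, apply Theorem~\ref{theorem:faces} to it, and put
$$f_{\omega a}(\la):=f_a(\omega\la),\quad a\in\Int K,\ \omega\in\TT.$$
The mapping $(\omega,a)\mapsto\omega a$ is a homeomorphism of $\TT\times\Int K$ onto the open subset
$$\{v\in\partial I:\xi(v)\neq0,\ v/\xi(v)\in\Int K\}$$
of $\partial I$. By Lemma~\ref{lemma:faces} these open sets form a partition of the set of flat vectors. So $f_v\in\GG$ is well defined for every $v\in\partial I$, and $f_v'(0)=v$.

The mapping $v\mapsto f_v$ is continuous at flat vectors by Theorem~\ref{theorem:faces}, and at extreme vectors by \eqref{eq:continuity}. The identity $f_{\omega v}(\la)=f_v(\omega\la)$ holds for flat $v$ by definition, and for extreme $v$ by uniqueness. Therefore the formula
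$$\Phi(\la v):=f_v(\la),\quad\la\in\DD,\ v\in\partial I,$$
defines a continuous mapping $\Phi:I\to M$. By \eqref{eq:distance},
\begin{equation}\label{eq:norm}
\tanh c_M(z,\Phi(x))=\|x\|,\quad x\in I.
\end{equation}

We claim that $\Phi$ is injective. Suppose that $\Phi(x)=\Phi(y)$ with $x\neq y$. By \eqref{eq:norm} we have $x=tv$ and $y=tu$, where $0<t<1$ and $u,v\in\partial I$ are different. As $f_v(t)=f_u(t)$, Proposition~\ref{prop:extreme} shows that $v$ is flat. So $v=\omega a$, where $\omega\in\TT$ and $a$ is an interior point of one of the chosen faces $K_\xi$. Put $b:=\bar\omega u$ and $\la:=t\omega$. Then $a\neq b$ and $f_a(\la)=f_b(\la)$. If $F\in\FF$ satisfies $d_zF=\xi$, then
$$F(f_b(\la))=F(f_a(\la))=\la,$$
so $F\circ f_b=\id_\DD$ by the Schwarz lemma. Hence $b\in K_\xi$. Thus both $f_a$ and $f_b$ belong to the family given by Theorem~\ref{theorem:faces}, which is a contradiction.

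By the invariance of domain $\Phi$ is a homeomorphism onto an open subset of $M$. This subset is also closed. Indeed, if $\Phi(x_j)\to w\in M$, then \eqref{eq:norm} gives $\|x_j\|\to\tanh c_M(z,w)<1$. So a subsequence of $(x_j)$ converges to some $x\in I$, and $w=\Phi(x)$. Since $M$ is connected, $\Phi(I)=M$.
\end{proof}

\begin{rem}
Tautness cannot be dropped from the implication (i)$\Rightarrow$(ii). Let $A:=\{1/2\}\times\frac18\overline\DD$ and $M:=\DD^2\setminus A$. The discs $\la\mapsto(\la,\la h_a(\la))$, $|a|<1$, with $h_a$ as in \eqref{eq:bad}, and the discs $\la\mapsto(b\la,\la)$, $|b|\leq1$, all avoid $A$. Hence (i) holds at the origin.

Let $w=(t,0)$, where $t\in(0,1)\setminus\{1/2\}$ and $\tanh p(t,1/2)<1/4$. Bounded holomorphic functions extend across $A$, so $c_M(0,w)=p(0,t)$. If $\tilde k_M(0,w)$ had the same value, a sequence of discs in $M$ would converge to a disc $\la\mapsto(\la,\la h(\la))$ in $\DD^2$ with $h(t)=0$. Then $|h(1/2)|<1/4$, and by the Hurwitz theorem the approximating discs would meet $A$. So (ii) fails.
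\end{rem}

\section{The Lempert Theorem, convex domains and isometries at one point}\label{section:applications}

Applying Theorem~\ref{theorem:main} at every point, we answer the first question of the paper for surfaces.

\begin{cor}\label{cor:lempert}
Let $M$ be a taut complex surface, for instance a taut domain in $\CC^2$. Then $\gamma_M\equiv\kappa_M$ if and only if $c_M\equiv\tilde k_M$. In other words, if every tangent vector is tangent to a complex geodesic, then any two points lie on a complex geodesic.
\end{cor}

Bounded convex domains are taut and satisfy the Lempert Theorem, so we also get an answer to the second question.

\begin{cor}\label{cor:convex}
Let $D\subset\CC^2$ be a bounded convex domain or, more generally, a taut domain with $c_D\equiv\tilde k_D$, and let $z\in D$. Then there is a homeomorphism $\Phi$ of the indicatrix at $z$ onto $D$ that is holomorphic on complex lines through $0$ and satisfies
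$$\tanh c_D(z,\Phi(x))=\kappa_D(z;x).$$
\end{cor}

The last consequence is a Cartan type theorem in which neither surface is assumed to be convex.

\begin{cor}\label{cor:isometry}
Let $M$ and $X$ be complex surfaces, with $M$ taut, and let $H\in\OO(M,X)$. Assume that for some $z\in M$
$$\gamma_X(H(z);d_zH(v))=\kappa_M(z;v),\quad v\in T_zM.$$
Then $H$ is biholomorphic.
\end{cor}

\begin{proof}
The left-hand side is at most $\gamma_M(z;v)$, so condition (i) of Theorem~\ref{theorem:main} holds. Let $\Phi$ be as in (iii). By the assumption and the Schwarz lemma, the discs $\la\mapsto H(\Phi(\la v))$, $v\in\partial I$, are complex geodesics in $X$. Hence
$$\tanh c_X(H(z),H(\Phi(x)))=\|x\|,\quad x\in I.$$
It follows that $H$ is proper and that $H^{-1}(H(z))=\{z\}$. Since $d_zH$ is invertible, $H$ has degree one, so it is a proper modification. Locally over $X$, a proper modification of smooth surfaces is a finite composition of blow-ups (see \cite[Section III.4]{BHPV2004}). The taut surface $M$ contains no rational curve, so $H$ is biholomorphic.
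\end{proof}

\begin{rem}\label{rem:higher}
The proof of Proposition~\ref{prop:extreme} works in any dimension. Consequently, so does the proof of Theorem~\ref{theorem:main} when the indicatrix has no flat vectors, and in this easy case S\l odkowski's theorem is not needed. To treat flat vectors we used twice that the fibres of a left inverse are curves: once to conclude that the boundary of a face consists of extreme vectors, and once to extend the holomorphic motion. We do not know whether Theorem~\ref{theorem:main}, or even Corollary~\ref{cor:lempert}, holds for all taut manifolds of dimension at least three.
\end{rem}

\end{document}
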